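# Skew braces of order $np$: a character sum and an average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crespo, Gil-Muñoz, Rio and Vela classified the skew braces of order $np$, where $p\nmid n$ and the subgroups of order $p$ are normal, in terms of those of order $n$. We give a short proof using one character sum and one average. We then obtain their count of skew braces of order $12p$ entirely by hand, by applying the classification twice.

## 1. Results and earlier work

A *skew brace* is a set $B$ with two group operations $+$ and $\circ$, neither assumed commutative, such that
$$u\circ(v+w)=u\circ v-u+u\circ w .$$
Equivalently, each map $\lambda_u(v)=-u+u\circ v$ is additive. Then $\lambda\colon(B,\circ)\to\operatorname{Aut}(B,+)$ is a homomorphism [GV]. Reversing the addition gives the *opposite* skew brace $B^{\rm op}$ [KT]. An *ideal* is a $\lambda$-invariant subgroup that is normal in both groups. All skew braces here are finite.

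A characteristic subgroup of $(B,+)$ is $\lambda$-invariant, so it is also a subgroup of $(B,\circ)$. Hence, if $|B|=np$ with $p\nmid n$ and both groups have a normal subgroup of prime order $p$, these subgroups coincide and form an ideal.

A *character* is a homomorphism to $\mathbb F_p^\times$. It is *additive* or *multiplicative* according to the operation it respects, and a *brace character* if it respects both. For a skew brace $Q$, put
$$X_p(Q)=\{(\sigma,\tau,\beta):\ \sigma\text{ a brace character},\ \tau\text{ a multiplicative character},\ \beta\in\{1,\sigma\}\}.$$
Given such a triple, let $B(Q;\sigma,\tau,\beta)$ be the set $\mathbb F_p\times Q$ with the operations
$$\begin{aligned}(x,a)+(y,b)&=(x+\sigma(a)y,\ a+b),\\ (x,a)\circ(y,b)&=(\beta(b)x+\beta(a)\tau(a)y,\ a\circ b).\end{aligned}\tag{1}$$
For $\beta=1$ this is the *twofold semidirect product* of [CGRV], and for $\beta=\sigma$ it is the *companion*.

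**Theorem 1.** *Let $p$ be a prime not dividing $n$, and let $Q,Q'$ denote skew braces of order $n$.*

*(a) Each $B(Q;\sigma,\tau,\beta)$ is a skew brace. Its groups are isomorphic to $\mathbb F_p\rtimes_\sigma(Q,+)$ and $\mathbb F_p\rtimes_\tau(Q,\circ)$.*

*(b) Every skew brace $B$ of order $np$ with an ideal $P$ of order $p$ is isomorphic to one of these, with $Q=B/P$ and with $\sigma,\tau$ the two conjugation actions on $P$.*

*(c) $B(Q;\sigma,\tau,\beta)\cong B(Q';\sigma',\tau',\beta')$ if and only if some isomorphism $Q\to Q'$ carries the first triple to the second.*

So the isomorphism classes with quotient $Q$ correspond to the orbits of $\operatorname{Aut}Q$ on $X_p(Q)$. By Burnside's lemma their number is
$$\frac1{|\operatorname{Aut}Q|}\sum_{g\in\operatorname{Aut}Q}(2r(g)-1)\,m(g),\tag{2}$$
where $g$ fixes $r(g)$ brace characters and $m(g)$ multiplicative characters. If every group of order $np$ has a normal subgroup of order $p$, as assumed in [CGRV], this accounts for all skew braces of order $np$.

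**Theorem 2.** *For a prime $p\ge7$, the number of isomorphism classes of skew braces of order $12p$ is $324$, $410$, $606$ or $782$, according as $p\equiv 11$, $5$, $7$ or $1\pmod{12}$.*

### Earlier proofs

Both theorems are due to Crespo, Gil-Muñoz, Rio and Vela [CGRV]. Theorem 2 had been conjectured by Bardakov, Neshchadim and Yadav [BNY].

For Theorem 1, the authors of [CGRV] also assume that $p$ is odd and divides $|\operatorname{Aut}E|$ for no group $E$ of order $n$. Crespo [Cr] extended the result to abelian normal Hall subgroups and noted that the condition on automorphisms is unnecessary. Both proofs compute the automorphism group and holomorph of $\mathbb F_p\rtimes E$, solve two cocycle equations, and conjugate a regular subgroup into normal form.

The existence of a complement to $P$, which is part of (b), also follows from the Schur–Zassenhaus theorem for skew braces [Da]. The case of an ideal in $\ker\lambda$ is in [RY].

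The proof of Theorem 2 in [CGRV] starts from a Magma list of the 38 skew braces of order 12. It then computes orbits in twenty cases.

### What is new

The contribution is the proofs.

* Theorem 1 is proved directly from the brace identity. A one-line character sum shows that $\beta\in\{1,\sigma\}$. The companion is the opposite of a twofold product, so only $\beta=1$ needs treatment, and Maschke's averaging trick settles it. The only group-theoretic input is Schur's theorem that an abelian normal subgroup of coprime order and index has a complement. No holomorph or splitting theorem for skew braces is used.
* Theorem 2 is proved without a computer or any prior list of skew braces. Since Theorem 1 makes a hypothesis only on the given skew brace, it applies again at the prime $3$. This reduces 29 of the 38 quotients to a single six-term sum. The other nine are found inside $S_4$.

Passing to the opposite structure to simplify the action of a Sylow subgroup has precedents in Kohl [Ko] and in the duality of Campedel, Caranti and Del Corso [CCD]. Identity (6) below is a one-dimensional form of a compatibility condition in [RY]. The use of pairs of permutations in §3.3 follows the fixed-point-free pairs of Byott and Childs [BC].

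## 2. Proof of Theorem 1

### Part (a)

For $\beta=1$ both operations are semidirect products, and
$$\lambda_{(x,a)}(y,b)=(\sigma(a)^{-1}\tau(a)y,\ \lambda_a(b)).$$
This map is additive because $\sigma(\lambda_a(b))=\sigma(b)$.

For $\beta=\sigma$, the map $(x,a)\mapsto(\sigma(a)x,a)$ is an isomorphism
$$B(Q^{\rm op};\sigma^{-1},\tau,1)^{\rm op}\ \cong\ B(Q;\sigma,\tau,\sigma).\tag{3}$$
Indeed, on the left the sum and product of $(x,a)$ and $(y,b)$ are $(y+\sigma(b)^{-1}x,\,a+b)$ and $(x+\tau(a)y,\,a\circ b)$. Multiplying their first coordinates by $\sigma(a)\sigma(b)$ gives (1) in the variables $\sigma(a)x$ and $\sigma(b)y$.

### Part (b)

Identify $(P,+)$ with $\mathbb F_p$. Throughout, $x\in P$ and $u,v,w\in B$. Every character of $B$ is trivial on $P$, since $p\nmid p-1$, and so is a function on $Q=B/P$.

**Step 1: the characters.** Define an additive character $\sigma$ and a multiplicative character $\alpha$ by
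$$u+x=\sigma(u)x+u,\qquad \lambda_u(x)=\alpha(u)x .$$
Applying $\lambda_w$ to the first equation gives
$$\sigma(\lambda_w(u))=\sigma(u).\tag{4}$$
Since $w\circ u=w+\lambda_w(u)$, it follows that $\sigma$ is a brace character.

As $\alpha$ is trivial on $P$, the two operations agree on $P$. So $u\circ x=(\tau(u)x)\circ u$ defines a multiplicative character $\tau$. We also have $u\circ x=u+\alpha(u)x=\sigma(u)\alpha(u)x+u$. Comparing the two expressions gives
$$x\circ u=\beta(u)x+u,\tag{5}$$
where $\beta=\sigma\alpha\tau^{-1}$ is a multiplicative character.

**Step 2: $\beta=1$ or $\beta=\sigma$.** Substituting (5) into $x\circ(u+v)=x\circ u-x+x\circ v$ gives
$$\beta(u+v)=\beta(u)-\sigma(u)+\sigma(u)\beta(v).\tag{6}$$
If $\beta\ne1$, its values on $Q$ sum to zero, as for any nontrivial character. Summing (6) over $v\in Q$ then gives $0=n(\beta(u)-\sigma(u))$, so $\beta=\sigma$.

**Step 3: the average.** If $\beta=\sigma$, then (5) reads $x\circ u=u+x$. So the triple of $B^{\rm op}$ is $(\sigma^{-1},\tau,1)$. By (3), it therefore suffices to treat the case $\beta=1$.

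In that case $\tau=\sigma\alpha$, and (5) says that $P\subseteq\ker\lambda$. Hence the group $\Lambda=\lambda(B)$ has order prime to $p$.

Choose a complement $H$ to $P$ in the group $(B,+)$, and put $d_0(x+h)=x$ for $h\in H$. This map $B\to P$ is a solution of
$$d(u+v)=d(u)+\sigma(u)d(v),\qquad d|_P=\mathrm{id}.\tag{7}$$
By (4), so is $\ell^{-1}d_0\ell$ for each $\ell\in\Lambda$. Hence so is
$$d=\frac1{|\Lambda|}\sum_{\ell\in\Lambda}\ell^{-1}d_0\,\ell ,$$
and this solution commutes with $\Lambda$. Therefore
$$d(u\circ v)=d(u+\lambda_u(v))=d(u)+\sigma(u)\alpha(u)d(v)=d(u)+\tau(u)d(v).$$
Together with (7), this says that $u\mapsto(d(u),\,u+P)$ is a homomorphism $B\to B(Q;\sigma,\tau,1)$. Its kernel is trivial because $d|_P=\mathrm{id}$, so it is an isomorphism.

### Part (c)

An isomorphism preserves the unique subgroup of order $p$. It therefore induces an isomorphism of the quotients that preserves the characters of Step 1. In the model (1), these characters are the given $\sigma,\tau,\beta$. Conversely, if $g\colon Q\to Q'$ carries one triple to the other, then $(x,a)\mapsto(x,g(a))$ is an isomorphism. ∎

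**The formulation in [CGRV].** Skew brace structures on a group $N$ correspond to the regular subgroups $\{(u,\lambda_u)\}$ of $\operatorname{Hol}N=N\rtimes\operatorname{Aut}N$. Isomorphisms correspond to conjugations by $\operatorname{Aut}N$ [GV, §4]. In the model (1),
$$\lambda_{(x,a)}(y,b)=\Bigl(\sigma(a)^{-1}\bigl(\beta(a)\tau(a)y+(\beta(b)-1)x\bigr),\ \lambda_a(b)\Bigr).$$
For $\beta=1$ and $\beta=\sigma$ this gives the subgroups $G_{(\sigma,\tau)}$ and $G'_{(\sigma,\tau)}$ of [CGRV]. By Theorem 1 they represent all conjugacy classes with the prescribed $Q,\sigma,\tau$, and they are conjugate only if $\sigma=1$. Sorting the orbits on $X_p(Q)$ by $\sigma$ gives the counting formula of [CGRV]: each orbit of the stabilizer of $\sigma$ on the characters $\tau$ counts once if $\sigma=1$, and twice otherwise.

## 3. Proof of Theorem 2

By Sylow's theorem, a group of order $12p$ has a normal subgroup of order $p$ unless $p=11$ and there are twelve self-normalizing Sylow $11$-subgroups. In that case exactly eleven nonidentity elements have order other than $11$. A Sylow $11$-subgroup acts on them by conjugation without fixed points, hence transitively. This is impossible, as they include elements of orders $2$ and $3$.

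By Theorem 1, we must therefore count skew braces $Q$ of order $12$ equipped with a triple in $X_p(Q)$, up to isomorphism. Put
$$e=\gcd(4,p-1),\qquad t=\begin{cases}1&\text{if }3\mid p-1,\\0&\text{otherwise.}\end{cases}$$
Write $V$ for the Klein four-group. Inside $S_4$ it means the normal one.

### 3.1. Skew braces of order 4

A four-element set with a prescribed identity $0$ carries one Klein group structure. For each $z\neq0$ it also carries one cyclic structure with involution $z$. If both groups of a skew brace are cyclic, they have the same involution, because $\{0,z\}$ is characteristic in the additive group. So there is at most one skew brace $D$ of each type
$$(C_4,C_4),\quad(C_4,V),\quad(V,C_4),\quad(V,V),$$
where the additive group is listed first.

All four exist. In the first and last, the operations coincide. In the mixed types $a\circ z=a+z$, so $\lambda_a$ is a permutation fixing $0$ and $z$, and any such permutation is an automorphism of both groups.

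The group $\operatorname{Aut}D$ is $S_3$ for type $(V,V)$. Otherwise it is generated by the transposition fixing $0$ and $z$. For characters with values in $\mathbb F_q^\times$, with $q$ an odd prime, we have:

* $C_4$ has $\gcd(4,q-1)$ characters, and $V$ has four.
* In the mixed types a brace character has order at most $2$, so it kills $z$. There are two of these.
* A transposition fixing $0$ and $z$ fixes exactly the two characters that kill $z$. A $3$-cycle fixes only the trivial character.

### 3.2. Quotients with an ideal of order 3

Suppose $Q$ has an ideal $I$ of order $3$. By Theorem 1, we may take $Q=B(D;\sigma_0,\tau_0,\beta_0)$, with $D$ as above and $(\sigma_0,\tau_0,\beta_0)\in X_3(D)$.

Let $(\sigma,\tau,\beta)\in X_p(Q)$. The $2$-parts $\sigma_2,\tau_2$ of $\sigma,\tau$ are an arbitrary brace character and an arbitrary multiplicative character of $D$. The $3$-parts are determined by $\xi=\sigma|_I$ and $\eta=\tau|_I$, which are trivial if $t=0$. If $t=1$, then:

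* The two nontrivial values of $\eta$ occur exactly when $I$ is central in $(Q,\circ)$, that is, when $\tau_0=1$.
* The two nontrivial values of $\xi$ occur exactly when $I$ is central in both groups. This means $\sigma_0=\tau_0=1$, so that $Q$ is the direct product $\mathbb F_3\times D$.

An isomorphism between two such $Q$ induces a sign on $I$ and some $g\in\operatorname{Aut}D$ matching the triples in $X_3(D)$. Every such pair is induced by $(x,a)\mapsto(\pm x,g(a))$. So we take $(\xi,\eta)$ up to simultaneous inversion and count the orbits of $\operatorname{Aut}D$ on the resulting data.

Suppose $g\in\operatorname{Aut}D$ fixes $r$ brace characters and $m$ multiplicative characters with values in $\mathbb F_3^\times$. Let $R,M$ be the corresponding numbers for $\mathbb F_p^\times$. The data fixed by $g$ are counted as follows.

| Case | Classes of $(\xi,\eta)$ | Choices of $(\sigma_0,\tau_0,\beta_0)$ | Choices of $(\sigma_2,\tau_2,\beta)$ |
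|---|---|---|---|
| $\xi=\eta=1$ | $1$ | $(2r-1)m$ | $(2R-1)M$ |
| $\xi=1,\ \eta\ne1$ | $t$ | $2r-1$ | $(2R-1)M$ |
| $\xi\ne1$ | $3t$ | $1$ | $2RM$ |

Their total number is
$$F(g)=(2r-1)(m+t)(2R-1)M+6tRM .$$
By Burnside's lemma we need the sum of $F(g)/|\operatorname{Aut}D|$ over all $D$ and $g$. Section 3.1 supplies the terms. The weight of a row is the sum of $1/|\operatorname{Aut}D|$ over the automorphisms in that row.

| $g$ | Weight | $(r,m,R,M)$ | $F$ for $e=2$ | $F$ for $e=4$ |
|---|---|---|---|---|
| identity of $(C_4,C_4)$ | $1/2$ | $(2,2,e,e)$ | $36+42t$ | $168+180t$ |
| identity of $(C_4,V)$ | $1/2$ | $(2,4,2,4)$ | $144+84t$ | $144+84t$ |
| identity of $(V,C_4)$ | $1/2$ | $(2,2,2,e)$ | $36+42t$ | $72+84t$ |
| identity of $(V,V)$ | $1/6$ | $(4,4,4,4)$ | $784+292t$ | $784+292t$ |
| transpositions | $3/2+3/6$ | $(2,2,2,2)$ | $36+42t$ | $36+42t$ |
| $3$-cycles | $2/6$ | $(1,1,1,1)$ | $1+7t$ | $1+7t$ |

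These quotients therefore contribute
$$311+219t\quad(e=2),\qquad\qquad 395+309t\quad(e=4).\tag{8}$$

### 3.3. The other nine quotients

The only group of order $12$ without a normal subgroup of order $3$ is $A_4$. So the remaining $Q$ are those with at least one group isomorphic to $A_4$.

**Case A: $(Q,+)\not\cong A_4$ and $(Q,\circ)\cong A_4$.** Let $I$ be the characteristic subgroup of order $3$ in $(Q,+)$. By the argument for (4), additive conjugation on $I$ gives a homomorphism $(Q,\circ)\to\{\pm1\}$, which must be trivial. Hence $(Q,+)=I\times W$ with $|W|=4$. Being characteristic, $W$ is the Klein subgroup of $(Q,\circ)$.

Since $\operatorname{Aut}(Q,+)$ embeds in $C_2\times S_3$, the map $\lambda$ is not injective. It is nontrivial because the two groups differ. So its kernel is $W$ and its image has order $3$. In particular, the two operations agree on $W$. This gives exactly one skew brace, namely $\mathbb F_3\times\mathbb F_4$ with the usual addition and
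$$(i,x)\circ(j,y)=(i+j,\ x+\omega^iy),$$
where $\omega$ generates $\mathbb F_4^\times$. It has the quotient $\mathbb F_3$, which is inverted by the automorphism $(i,x)\mapsto(-i,x^2)$.

In the remaining cases $(Q,+)=A_4$, which we write multiplicatively. Since $\operatorname{Aut}A_4=S_4$, its holomorph is
$$\Gamma=\{(g,h)\in S_4\times S_4:\operatorname{sgn}g=\operatorname{sgn}h\},$$
acting by $x\mapsto gxh^{-1}$. The maps $x\mapsto a\circ x$ form a regular subgroup $G\cong(Q,\circ)$ of $\Gamma$. A subgroup is regular exactly when it has order $12$ and meets the diagonal trivially, so swapping the two coordinates preserves regularity. Isomorphisms are simultaneous conjugations by $S_4$. If $G\le A_4\times A_4$, every $\lambda_a$ is inner, so $A_4/V$ is a quotient skew brace of order $3$.

**Case B: $G\cong A_4$.** Here $G\le A_4\times A_4$, as $G$ has no subgroup of index $2$. Each projection is bijective or kills the Klein subgroup of $G$, and they cannot both kill it. So, up to swapping, $G=\{(g,f(g))\}$ for an endomorphism $f$ of $A_4$ with no nontrivial fixed point.

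Every element of $S_4$ commutes with a nontrivial even permutation, so $f$ is not an automorphism. Thus either $f$ is trivial, or $f$ has kernel $V$ and image $\langle c\rangle$, where $c$ is a $3$-cycle and $f(c)=c^{-1}$.

All $3$-cycles are conjugate in $S_4$. With swaps we therefore get four skew braces, distinguished by the orders of the two projections. Conjugation by a transposition normalizing $\langle c\rangle$ (any transposition, if $f$ is trivial) commutes with $f$. It is thus an automorphism of $Q$ that inverts $A_4/V$.

*Count for Cases A and B.* In these five skew braces the quotient of order $3$ is the abelianization of $(Q,\circ)$. So there are $k=1+2t$ multiplicative characters, and all are brace characters. The group $\operatorname{Aut}Q$ acts on the $(2k-1)k=1+14t$ triples through inversion, which fixes only the trivial triple. Each of the five contributes $1+7t$.

**Case C: $G\not\cong A_4$.** Now $G$ has a normal subgroup of order $3$. Its centralizer has index at most $2$, so $G$ has an element of order $6$. Since $S_4$ has none, this element is, up to swapping, $(c,v)$ with $c$ of order $3$ and $v$ of order $2$.

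Thus $\langle(c,1)\rangle$ is normal in $G$. The first projection of $G$ lies in $S=N_{S_4}(\langle c\rangle)$, the stabilizer of a letter. The second projection $W$ has order dividing $4$. Transitivity of $G$ gives $A_4\subseteq SW$, hence $A_4\subseteq WS$, so $W$ is transitive on the four letters. Therefore $W$ is $V$ or cyclic of order $4$, and comparing orders gives
$$G=\Gamma\cap(S\times W).$$
Conversely, these groups are regular because $S\cap W=1$.

For each type of $W$, the pair $(S,W)$ is unique up to conjugacy, since $W$ permutes the four letter stabilizers transitively. With swaps we get two skew braces of each type, and $\operatorname{Aut}Q=S\cap N_{S_4}(W)$.

* If $W$ is cyclic, the abelianization of $G$ is $W$. A brace character then has order dividing both $3$ and $4$, so $\sigma=\beta=1$. The group $\operatorname{Aut}Q$ has order $2$ and inverts $W$. There are $1+e/2$ orbits.
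* If $W=V$, then $G=\langle c\rangle\times V$ and $\operatorname{Aut}Q=S\cong S_3$. All $k$ additive characters are brace characters. The identity, a transposition and a $3$-cycle fix $4k(2k-1)$, $2$ and $k(2k-1)$ triples respectively. By (2), there are $k(2k-1)+1=2+14t$ orbits.

The nine quotients together contribute
$$5(1+7t)+2(1+e/2)+2(2+14t)=11+e+63t .$$
Adding (8), the number of skew braces of order $12p$ is
$$324+282t\quad(e=2),\qquad\qquad 410+372t\quad(e=4).$$
The residues $p\equiv11,5,7,1\pmod{12}$ correspond to $(e,t)=(2,0),(4,0),(2,1),(4,1)$. They give $324$, $410$, $606$ and $782$. ∎
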